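\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemm}[coro]{Lemma}
\newtheorem{prop}[coro]{Proposition}
\newtheorem{rema}[coro]{Remark}
\newtheorem{defi}[coro]{Definition}
\newtheorem{ques}{Question}

\def\RR{{\mathbb R}} \def\BB{{\mathbb B}} \def\DD{{\mathbb D}} \def\Sph{{\mathbb S}}
\def\cO{{\cal O}} \def\cR{{\cal R}} \def\cU{{\cal U}} \def\cN{{\cal N}} \def\cC{{\cal C}}
\def\ve{\varepsilon} \def\Id{\mathrm{Id}}
\def\inte{\operatorname{int}} \def\diag{\operatorname{diag}}
\def\Diff{\mathrm{Diff}^1(M)}

\title{Wildness of classes which do not separate\\ a stable manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonatti and Shinohara found wild, volume hyperbolic chain recurrence classes inside partially hyperbolic filtrating Markov partitions of $3$-manifolds. We replace the Markov partition by a topological condition at one periodic point, in any dimension.

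Consider a non-hyperbolic homoclinic class of a $C^1$-generic diffeomorphism, with a partially hyperbolic splitting $E^{cs}\oplus E^u$ in which $E^{cs}$ is indecomposable and has dimension $k\geq2$. Suppose that the class leaves a non-empty connected complement in some $k$-dimensional local stable disc, and avoids the boundary of this disc if $k\leq3$. Then the class is a Hausdorff limit of saddles with trivial classes, and also of aperiodic classes, of which there are uncountably many. The method also gives a lower bound for the topological dimension of isolated classes. Finally, we show that the theorem of Bonatti and Shinohara is false without its hypothesis on the stable manifold.
\end{abstract}

{\footnotesize 2020 \emph{Mathematics Subject Classification}: 37C20, 37C70, 37D30.

\emph{Key words and phrases}: wild dynamics, dominated splitting, flexible periodic point, aperiodic class.}

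\section{Introduction}

\subsection{Background}

Let $M$ be a closed manifold of dimension $d\geq3$. A $C^1$-generic diffeomorphism of $M$ is \emph{tame} if all its chain recurrence classes are isolated, and \emph{wild} otherwise. The classical obstruction to tameness concerns the derivative. Apart from sinks and sources, an isolated class of a generic diffeomorphism is \emph{volume hyperbolic}: in its finest dominated splitting $E_1\oplus_<\dots\oplus_<E_\ell$, the volume is uniformly contracted along $E_1$ and uniformly expanded along $E_\ell$ \cite{BDP,BC}. The examples of \cite{BV} show that the vectors of $E_1$ need not be contracted.

Bonatti and Shinohara \cite{BS2} discovered a second obstruction, which is topological. They work in dimension $3$, in a partially hyperbolic filtrating Markov partition. This is a filtrating set made of cylinders $\DD^2\times[0,1]$ which cross each other in a Markov fashion along an unstable cone field. They consider a periodic point $p$ of $s$-index (stable dimension) $2$ and make three assumptions:
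\begin{itemize}
\item $p$ has a \emph{large stable manifold}, one that cuts across its cylinder;
\item $p$ is homoclinically related with a point having non-real stable eigenvalues;
\item the class $C(p)$ robustly contains a periodic point of $s$-index $1$.
\end{itemize}
Using the flexible points of \cite{BS1}, they eject periodic orbits from $C(p)$. For generic nearby diffeomorphisms, $C(p)$ is then a Hausdorff limit of \emph{trivial classes}, that is, classes consisting of a single periodic orbit \cite[Theorem~1 and Corollary~1.2]{BS2}. Under the same assumptions they later ejected horseshoes \cite{BS3} and obtained aperiodic classes of several kinds \cite{BS4}. Earlier constructions of uncountably many classes relied on the absence of domination \cite{BD2,BCDG}.

The results of \cite{BS2,BS3,BS4} all depend on the Markov partition, which prescribes the shape of the class in every center-stable disc. We show that it suffices to know one such disc, and that the relevant property is the connectedness of the complement of the class in it.

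\subsection{Statement of the main result}

A compact invariant set $\Gamma$ is \emph{saturated} if it is an intersection of filtrating sets. Chain recurrence classes are saturated, and so is the maximal invariant set of a filtrating set. The reader may keep in mind the case $\Gamma=C(p)$. Unless otherwise stated, discs are compact and $C^1$-embedded.

\begin{defi}
Let $p\in\Gamma$ be a hyperbolic periodic point of $s$-index $k\geq2$. We call $p$ \emph{exposed in $\Gamma$} if it lies in the interior of a $k$-disc $D\subset W^s(p)$ such that $D\setminus\Gamma$ is non-empty and connected. When $k\leq3$ we also require $\partial D\cap\Gamma=\emptyset$.
\end{defi}

\begin{theo}\label{t.main}
Every $f$ in a residual subset of $\Diff$ has the following property. Let $p$ be a periodic saddle of $s$-index $k\geq2$. Let $\Gamma\ni p$ be a saturated set with a dominated splitting $E^{cs}\oplus_<E^{cu}$, where $\dim E^{cs}=k$. Assume that, over $C(p)$, the bundle $E^{cs}$ is not uniformly contracted and has no dominated splitting. Assume also one of the following:
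\begin{itemize}
\item[(a)] $E^{cu}$ is uniformly expanded and $p$ is exposed in $\Gamma$;
\item[(b)] the topological dimension of $\Gamma$ is at most $k-2$.
\end{itemize}
Then every neighborhood of $C(p)$ in the Hausdorff topology contains a trivial class of $s$-index $k$, a trivial class of $s$-index $k-1$, and uncountably many aperiodic classes.
\end{theo}

A point with a large stable manifold in a filtrating Markov partition is exposed (Remark~\ref{r.markov}). The other two assumptions of \cite{BS2} imply those made here on $E^{cs}$. Thus the case $d=3$ of (a) contains \cite[Corollary~1.2]{BS2}, which is the generic form of their theorem, as well as the existence of aperiodic classes proved in \cite{BS3}. In contrast with \cite{BS4}, we do not prescribe the dynamics on the aperiodic classes. Volume hyperbolic examples exist for all $2\leq k<d$ (Remark~\ref{r.examples}).

\subsection{Isolated classes}

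Theorem~\ref{t.main} gives necessary conditions for tameness beyond volume hyperbolicity.

\begin{coro}\label{c.iso}
Let $C$ be an infinite isolated chain recurrence class of a $C^1$-generic diffeomorphism, and let $E_1\oplus_<\dots\oplus_<E_\ell$ be its finest dominated splitting. Suppose that $E_1$ is not uniformly contracted, and put $k=\dim E_1$.
\begin{enumerate}
\item The topological dimension of $C$ is at least $k-1$.
\item Suppose that $k\geq4$ and that $E_2\oplus\dots\oplus E_\ell$ is uniformly expanded. Then for every periodic point $p\in C$ of $s$-index $k$, every disc around $p$ in $W^s(p)$ is either contained in $C$ or disconnected by $C$.
\end{enumerate}
\end{coro}

One might hope that, inside a Markov partition, no assumption on the stable manifold is needed. This is false.

\begin{theo}\label{t.example}
On every closed $3$-manifold there is a non-empty $C^1$-open set of diffeomorphisms having a partially hyperbolic filtrating Markov partition ${\bf R}$ of saddle type with the following properties.
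\begin{itemize}
\item The maximal invariant set of ${\bf R}$ is volume hyperbolic and contains exactly three chain recurrence classes.
\item One of these classes contains a fixed point of $s$-index $1$ and a fixed point $p$ of $s$-index $2$. The point $p$ has non-real stable eigenvalues and a transverse homoclinic orbit.
\end{itemize}
\end{theo}

These diffeomorphisms satisfy all the hypotheses of \cite[Theorem~1]{BS2} except the largeness of the stable manifold, yet $C(p)$ is robustly isolated.

We do not obtain a characterization of isolated classes. In particular, we leave the following open.

\begin{ques}
Does Theorem~\ref{t.main} remain true for $k=2,3$ without the condition $\partial D\cap\Gamma=\emptyset$?
\end{ques}

This condition is used only to straighten a path which avoids the class. Such a path may wind around the periodic point when $k=2$, and may be knotted when $k=3$.

\medskip

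{\bf Organization of the paper.} Section~\ref{s.channel} transfers the topological hypothesis from $p$ to many other periodic points. Section~\ref{s.flex} finds flexible points among them. Section~\ref{s.eject} ejects periodic orbits and then a horseshoe. Section~\ref{s.viral} recreates the hypotheses inside the ejected horseshoe, and proves Theorem~\ref{t.main} and Corollary~\ref{c.iso}. The overall plan of ejection and self-reproduction comes from \cite{BS2,BS3}, but we do not use the ejection theorems of those papers. Section~\ref{s.example} proves Theorem~\ref{t.example}.

\section{Channels in stable manifolds}\label{s.channel}

In this section we isolate the topological property which allows a periodic orbit to be ejected, and we deduce it from (a) or (b).

\subsection{Filtrations and generic properties}

An \emph{attracting region} is a compact set $A$ with $f(A)\subset\inte A$. A \emph{repelling region} is an attracting region for $f^{-1}$, and a \emph{filtrating set} is the intersection of an attracting and a repelling region. Consequently, an orbit whose two limit sets lie in a saturated set $\Gamma$ is contained in $\Gamma$, and so is every class which meets $\Gamma$.

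By Conley theory, the dynamics on a class $C$ is chain transitive, and $C$ has a basis of filtrating neighborhoods. The second fact implies:
\begin{itemize}
\item[$(*)$] For each neighborhood $O$ of $C$ there is a neighborhood $O'$ of $C$ such that, for $g$ sufficiently $C^0$-close to $f$, every class of $g$ meeting $O'$ lies in $O$.
\end{itemize}

\begin{lemm}\label{l.trap}
Let $C$ be a class of $g$ and let $Q$ be a compact set meeting $C$. Suppose that all points of $Q\cap C$ have a positive iterate in $\inte Q$, or that all have a negative iterate in $\inte Q$. Then every orbit of $C$ visits $Q$ at arbitrarily large positive and negative times.
\end{lemm}

\begin{proof}
Consider the first case. By compactness the return times are bounded by some $n_0$. The set $O=\bigcup_{n\geq0}g^n(C\cap\inte Q)$ is non-empty, forward invariant and open in $C$. It is contained in the compact set $O'=\bigcup_{n=0}^{n_0}g^n(C\cap Q)$, and $g^{n_0}(O')\subset O$. Chain transitivity forces $O'=C$.
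\end{proof}

We write $H(p)$ for the homoclinic class of $p$. We fix a residual set $\cR_0\subset\Diff$ on which all periodic points are hyperbolic, $C(p)=H(p)$ for all periodic $p$ \cite{BC}, and the following theorem of Wang holds \cite[Theorem~A and the remark after it]{W}.
\begin{itemize}
\item[(W)] Suppose that $H(p)$ has a dominated splitting $E\oplus_<E'$, that $\dim E$ is at most the $s$-index of $p$, and that $E$ is not uniformly contracted. Then $H(p)$ contains periodic orbits of $s$-index $\dim E$ whose largest Lyapunov exponent along $E$ is arbitrarily close to $0$. If $\dim E$ equals the $s$-index of $p$, they are homoclinically related with $p$.
\end{itemize}

\subsection{Channels}

We write points of $\RR^k$ as $u=(u_1,u')$ and put $P=\{u_1\geq0\}$. Homotheties always have positive ratio.

\begin{defi}
Let $F$ be an orientation preserving diffeomorphism of $\RR^k$ for which $0$ is a globally attracting hyperbolic fixed point. A connected open set $N\subset\RR^k\setminus\{0\}$ is a \emph{channel} if it contains an arc $\alpha$ from some point $u$ to $F(u)$, and if moreover:
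\begin{itemize}
\item for $k=2$, it contains a simple closed curve around $0$;
\item for $k=3$, there is a disc $D$ such that $F(D)\subset\inte D$, $u\in\partial D$, and the interior of $\alpha$ lies in $\inte D\setminus F(D)$.
\end{itemize}
\end{defi}

Every channel contains a relatively compact channel, which remains a channel after a small perturbation of $F$.

When $F=\lambda\,\Id$, let $T\cong\Sph^{k-1}\times\Sph^1$ be the orbit space of $\RR^k\setminus\{0\}$. We denote by $[X]\subset T$ the projection of $X\setminus\{0\}$.

\begin{lemm}\label{l.straight}
If $N$ is a channel for $\lambda\,\Id$, there is a smooth isotopy $(h_s)_{s\in[0,1]}$ of $T$ with $h_0=\Id$ and $h_1([N])\supset[P]$.
\end{lemm}

\begin{proof}
The set $[P]$ is a closed tubular neighborhood of the circle $\gamma=[\RR_+e_1]$, so it can be isotoped into any neighborhood of $\gamma$. By isotopy extension, it suffices to find a smooth circle in $[N]$ isotopic to $\gamma$.

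If $k\geq4$, the loop $[\alpha]$ generates $\pi_1(T)$. It is approximated by an embedded circle, and homotopic circles are isotopic in dimension at least $4$.

If $k=3$, we approximate $[\alpha]$ by an embedded circle crossing the sphere $[\partial D]$ exactly once, transversally. This sphere does not separate $\Sph^2\times\Sph^1$, so it is isotopic to a fiber. By the classical light bulb theorem (see the introduction of \cite{Ga}), a circle which crosses a fiber exactly once is isotopic to $\gamma$.

If $k=2$, the loops in $[N]$ generate $H_1(T)$. Take one which is homologous to $\gamma$, put it in general position, and resolve its double points according to the orientation. We obtain disjoint circles in $[N]$, and the essential ones are parallel. Since their total class is primitive, they are isotopic to $\gamma$.
\end{proof}

\subsection{Accessible points}

\begin{defi}
A hyperbolic periodic point $x$ of period $\pi$ is \emph{accessible} if $f^\pi$ preserves the orientation of $W^s(x)$ and there is a compact invariant set $\Gamma\supset C(x)$ such that $W^s(x)\setminus\Gamma$ is a channel for $f^\pi$.

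A hyperbolic periodic saddle $p$ of $s$-index $k\geq2$ is \emph{good} if:
\begin{itemize}
\item[(G1)] $C(p)$ has a dominated splitting $E^{cs}\oplus_<E^{cu}$ with $\dim E^{cs}=k$, and $E^{cs}$ is not uniformly contracted and has no dominated splitting;
\item[(G2)] for every hyperbolic basic set $K\ni p$, each periodic point $x\in K\setminus\{p\}$ close enough to $p$ is accessible, provided that its return map preserves the orientation of $W^s(x)$.
\end{itemize}
\end{defi}

Note that accessibility depends only on the orbit of $x$.

\begin{prop}\label{p.good}
Under the hypotheses of Theorem~\ref{t.main}, the point $p$ is good.
\end{prop}

\begin{proof}
We have to check (G2). Let $F$ be the return map of $x$ and put $V=W^s(x)\setminus\Gamma$.

Assume (b). A set of dimension at most $k-2$ has empty interior in a connected $k$-manifold and does not disconnect it \cite[Chapter~IV]{HW}. Hence $V$ is non-empty and connected, and it is $F$-invariant. If $k=2$, the closed zero-dimensional set $\Gamma\cap W^s(x)$ misses some circle around $x$. If $k=3$, take any disc $D$ with $F(D)\subset\inte D$ and a point $u\in\partial D\setminus\Gamma$. Since $\Gamma$ does not disconnect $\inte D\setminus F(D)$, the required arc exists.

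Assume (a). Take open discs $\Omega_0\Subset\inte D\Subset\Omega_1\Subset\Omega_2$ around $p$ in $W^s(p)$. For $x\in K$ close to $p$, the manifold $W^s(x)$ contains discs $\Omega_0^x$, $D^x$, $\Omega_2^x$ which are $C^1$-close to $\Omega_0$, $D$, $\Omega_2$. At points of $\Gamma$, these discs are transverse to the local strong unstable manifolds. Sliding a point of $\Gamma$ along such a manifold, from one stable disc to the other, gives a point of $\Gamma$, because $\Gamma$ is saturated. We thus obtain open embeddings
\[
\Gamma\cap\Omega_0^x\longrightarrow\Gamma\cap\inte D\longrightarrow\Gamma\cap\Omega_1\longrightarrow\Gamma\cap\Omega_2^x ,
\]
in which the middle map and the composition are inclusions.

For a proper closed subset $Z$ of an open $k$-disc $\Omega$, Alexander duality identifies $\widetilde H_0(\Omega\setminus Z)$ with $\check H^{k-1}_c(Z)$. This identification is natural for inclusions of open discs. Since $D\setminus\Gamma$ is connected, the middle map induces zero on $\check H_c^{k-1}$. So does the composition, which means that $\Omega_0^x\setminus\Gamma$ lies in one component of $\Omega_2^x\setminus\Gamma$. Any two points of $V$ are sent into $\Omega_0^x$ by a power of $F$, so $V$ is connected. It is non-empty because $\Gamma$ is closed and $D\not\subset\Gamma$. This finishes the proof for $k\geq4$.

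If $k\leq3$, then $\partial D^x\subset V$. Moreover $F(D^x)\subset\inte D^x$, since the period of $x$ tends to infinity as $x\to p$. A path in $V$ between the spheres $\partial D^x$ and $F(\partial D^x)$ contains an arc crossing the shell which they bound. Both spheres lie in $V$, so we can slide the ends of this arc to points $u$ and $F(u)$.
\end{proof}

\begin{rema}\label{r.markov}
Let $p$ have a large stable manifold in a filtrating Markov partition ${\bf R}$ as in \cite{BS2}. Let $D$ be its center-stable disc and $\Gamma$ the maximal invariant set of ${\bf R}$. Then $D\cap\Gamma$ is the decreasing intersection of the sets $D\cap f^n({\bf R})$, $n\geq1$. Each of them is a finite union of disjoint discs in $\inte D$ (see \cite[Corollary~2.14 and Lemma~2.21]{BS2}). Hence $D\setminus\Gamma$ is an increasing union of connected sets containing $\partial D$, and $p$ is exposed in $\Gamma$.
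\end{rema}

\section{Flexible periodic points}\label{s.flex}

From here until Proposition~\ref{p.viral}, we fix $f\in\cR_0$ and a good point $p$ of $s$-index $k$. The number $\ve>0$ is small, and the constants in $O(\ve)$ depend only on $f$ and $p$.

\subsection{Definition and existence}

A \emph{cocycle} is a finite sequence $A=(A_0,\dots,A_{\pi-1})$ in $GL(k,\RR)$. Its \emph{return} is $A_{\pi-1}\cdots A_0$. The following is a variant of the two-dimensional notion of \cite{BS1}. Condition (F3) is what will make the ejection of a horseshoe simple.

\begin{defi}
The cocycle $A$ is \emph{$\ve$-flexible} if there is a smooth path of cocycles $A(t)$, $t\in[0,2]$, with $A(0)=A$ and $\|A_i(t)-A_i\|\leq\ve$, whose returns $L_t$ satisfy:
\begin{itemize}
\item[(F1)] $\|L_t\|<1$ for $t<2$;
\item[(F2)] $L_1=\lambda\,\Id$ and $L_2=\diag(1,\beta,\dots,\beta)$, with $\lambda,\beta\in(0,1)$;
\item[(F3)] $L_t(P)=P$ for $t\in[1,2]$;
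\item[(F4)] $A_{i-1}(2)\cdots A_0(2)$ is a homothety for at least $1/\ve$ indices $i<\pi$.
\end{itemize}
A periodic point is $\ve$-flexible if $Df|_{E^{cs}}$ along its orbit is $\ve$-flexible in suitable orthonormal bases.
\end{defi}

We build such points by concatenating orbit segments, as in the transition technique of \cite{BDP}. We use the following observation.

\begin{lemm}\label{l.slot}
Let ${\bf w}$ be a cocycle whose return is a homothety. Let $\sigma\mapsto R(\sigma)\in GL^+(k,\RR)$ be a smooth map on a compact, smoothly contractible set. For $n$ large, the $n$-fold repetition of ${\bf w}$ has arbitrarily small perturbations, smooth in $\sigma$, with return $cR(\sigma)$, where $c>0$ does not depend on $\sigma$.
\end{lemm}

\begin{proof}
Take a smooth homotopy from $R_0=\Id$ to $R_1=R$. Compose the $j$-th copy of ${\bf w}$ with $R_{j/n}R_{(j-1)/n}^{-1}$.
\end{proof}

We call such a repetition of ${\bf w}$ a \emph{slot}.

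\begin{prop}\label{p.flex}
There is an accessible, $O(\ve)$-flexible periodic point $x$, belonging to an infinite basic set $K\subset C(p)$, whose orbit is $2\ve$-dense in $C(p)$.
\end{prop}

\begin{proof}
\emph{Two periodic orbits.} We use the following result of \cite{BGV} (see also \cite{BB}). Given $k$, $\ve$ and a bound on the matrices and their inverses, there is $\ell$ such that every cocycle of period at least $\ell$ without an $\ell$-dominated splitting has an $\ve$-perturbation whose return has real eigenvalues of equal moduli.

The infinite set $H(p)$ is a Hausdorff limit of periodic orbits homoclinically related with $p$, and $\ell$-domination passes to the limit. So the result applies to $Df|_{E^{cs}}$ along such an orbit $\cO(w)$, which we take $\ve$-dense in $H(p)$. By (W), another such orbit $\cO(y)$ has a stable exponent greater than $-\ve$. Let $K$ be a totally disconnected basic set containing $p$, $w$ and $y$. We fix a continuous orthonormal frame of $E^{cs}$ over $K$.

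A Jordan block can be perturbed to have any nearby characteristic polynomial. Hence, after a further small perturbation along $\cO(w)$, some power of the return is a homothety. We obtain a cocycle ${\bf w}$ whose return is a homothety and which is $2\ve$-close to the cocycle of several turns around $\cO(w)$.

Choose $\eta<\ve$ so that all $\eta$-perturbations of the sequence of matrices along the forward orbit of $y$ contract at a uniform exponential rate. Any matrix is approximated by one having a diagonalizable power with positive eigenvalues. So several turns around $\cO(y)$ have an $\eta$-perturbation ${\bf y}$, of length $\tau$, whose return is conjugate to
\[
Y=\diag(\nu_1,\dots,\nu_k),\qquad 1>\nu_1>\dots>\nu_k>0,\qquad \nu_1>e^{-2\ve\tau}.
\]

\emph{Concatenation.} Take heteroclinic orbits in $K$ from $\cO(w)$ to $\cO(y)$ and back. We may take the first one as dense in $K$ as we wish. Let ${\bf t}_1$, ${\bf t}_2$ be the cocycles of long segments of these orbits, going from near $w$ to near $y$ and back. If the segments are long enough, every cyclic concatenation of these four pieces with matching ends is shadowed by a periodic orbit of $K$, with an error less than $\eta$ in the matrices.

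A \emph{loop} consists of ${\bf t}_1$, then $m$ copies of ${\bf y}$, then ${\bf t}_2$. Its return has the form $R'\,\diag(1,\dots,1,\pm1)\,Y^m R''$, where $R',R''\in GL^+(k,\RR)$ do not depend on $m$. Using slots to cancel $R'$ and $R''$, two loops produce a positive multiple of $Y^{2m}$. Conjugating by signed permutation matrices which permute the last $k-1$ axes cyclically, $2(k-1)$ loops produce a positive multiple of
\[
\diag(a,b,\dots,b),\qquad a=\nu_1^{2m(k-1)}>b=(\nu_2\cdots\nu_k)^{2m}.
\]
Let $\Sph_+$ be the set of unit vectors with non-negative coordinates. For $v\in\Sph_+$, let $O_v$ be the rotation taking $v$ to $e_1$ in the plane of these vectors; it depends smoothly on $v$. By Lemma~\ref{l.slot}, $2k(k-1)$ loops, with slots before, between and after them, produce all the matrices
\begin{equation}\label{e.prod}
c\;O_{v_0}\,\Pi\,O_{v_0}^{-1},\qquad
\Pi=\prod_{j=1}^k\bigl(b\,\Id+(a-b)v_jv_j^{T}\bigr),\qquad v_0,\dots,v_k\in\Sph_+ .
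\end{equation}
The constant $c>0$ and the lengths of the slots do not depend on $m$ or on the $v_j$.

At the very beginning we add at least $1/\ve$ further copies of ${\bf w}$. This will give (F4). We add enough of them to make this stay near $\cO(w)$ much longer than all the others. Then the minimal period $\pi$ of the shadowing point $x$ is the full length of the concatenation, so $\pi=2mk(k-1)\tau+\mathrm{const}$.

\emph{The path.} For $s\in[0,1]$ and $j\geq1$, let $v_j(s)$ be the unit vector in the direction of $(1-s)e_j+s(1,\dots,1)$. Let $\Pi_s$ be the corresponding product. Then $\Pi_0=ab^{k-1}\Id$. The family $(\Pi_s-\Pi_0)/s$ is smooth on $[0,1]$ and has positive off-diagonal entries, also at $s=0$. By the Perron--Frobenius theorem, $\Pi_s^T$ has an eigenvector $v_0(s)\in\Sph_+$ which depends smoothly on $s$. With this choice of $v_0$, the matrices \eqref{e.prod} preserve $P$. They go from a homothety to $c\diag(a^k,b^k,\dots,b^k)$, and their norms are at most $ca^k$, which is less than $1$ for $m$ large.

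The path $A(t)$ has three parts. For $t\in[0,1]$, interpolate linearly between the cocycle of $x$ and the cocycle corresponding to $s=0$. Except for a number of indices independent of $m$, the matrices stay $\eta$-close to those along $\cO(y)$. So the returns have norm less than $1$ for $m$ large. Next let $s$ go from $0$ to $1$. Finally, multiply all the matrices by $e^\theta$, where $\theta$ increases from $0$ to $-\pi^{-1}\log(ca^k)$. This number is less than $3\ve$ for $m$ large. After a reparametrization the path is smooth, and $x$ is $O(\ve)$-flexible.

In particular $\det L_0>0$. The orbit of $x$ is as dense in $K$ as we wish, so it is accessible by (G2).
\end{proof}

\subsection{Modifications}

A \emph{modification} of a cocycle $A$ is a sequence of smooth diffeomorphisms $\Phi_i$ of $\RR^k$ with $\Phi_i=A_i$ outside a compact set. Its \emph{size} is $\sup\|D\Phi_i-A_i\|$, and its \emph{return map} is $\Phi_{\pi-1}\circ\dots\circ\Phi_0$. Conjugating all the $\Phi_i$ by a homothety makes the support as small as we like and does not change the size. In particular, if $\Phi$ equals a linear cocycle $A'$ near $0$, we can \emph{insert} into it a rescaled modification of $A'$.

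The two parts of the next lemma are versions of ideas from \cite{Go} and \cite{BS1}, respectively.

\begin{lemm}\label{l.modif}
Let $\eta>0$.
\begin{enumerate}
\item Let $A(t)$, $t\in[t_0,t_1]$, be a smooth path of cocycles with returns $L_t$. There is a modification of $A(t_0)$, equal to $A(t_1)$ near $0$, of size at most $\sup\|A_i(t)-A_i(t_0)\|+\eta$. Its return map is $u\mapsto L_{\tau(u)}u$, where $\tau$ is a non-increasing function of $|u|$.
\item Let $A$ have return $\lambda\,\Id$ with $\lambda<1$. Let $(h_s)$ be a smooth isotopy of $T$ with $h_0=\Id$, and let $(\tilde h_s)$ be its lift to $\RR^k\setminus\{0\}$ starting at $\Id$. There is a modification of size at most $\eta$ and arbitrarily small support, equal to $A$ near $0$, whose return map is
\[
F=\Psi\circ\lambda\,\Id\circ\Psi^{-1},\qquad \Psi(u)=\tilde h_{\tau(u)}(u).
\]
Here $\tau=1$ near $0$ and $\tau=0$ outside a small ball. Moreover $\sup|F(u)|/|u|<1$.
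\end{enumerate}
\end{lemm}

\begin{proof}
In both cases take $\tau(u)=\theta(\log|u|)$, where $\theta$ is smooth, monotone, constant near $\pm\infty$, and $\sup|\theta'|$ is small. Below, $o(1)$ refers to $\sup|\theta'|\to0$.

(1) Put $\Pi_0=\Id$ and $\Pi_i(u)=A_{i-1}(\tau(u))\cdots A_0(\tau(u))\,u$. Since $|D\tau(u)|\leq\sup|\theta'|/|u|$, the derivative $D\Pi_i(u)$ differs from this product of matrices by $o(1)$. So $\Pi_i$ is a proper local diffeomorphism of $\RR^k$, hence a diffeomorphism. Take $\Phi_i=\Pi_{i+1}\circ\Pi_i^{-1}$.

(2) The maps $\tilde h_s$ commute with $\lambda\,\Id$. Therefore $D\tilde h_s$, its inverse, its derivative in $s$, and $|\partial_s\tilde h_s(u)|/|u|$ are bounded. It follows that $D\Psi(u)=D\tilde h_{\tau(u)}(u)+o(1)$. So $\Psi$ is a proper local diffeomorphism of $\RR^k\setminus\{0\}$ which is the identity near infinity, hence a diffeomorphism. The map $\Psi'(u)=\lambda^{-1}\Psi(\lambda u)=\tilde h_{\tau(\lambda u)}(u)$ satisfies $D\Psi'=D\Psi+o(1)$. Thus $\lambda^{-1}F=\Psi'\circ\Psi^{-1}$ has derivative $\Id+o(1)$, and it is the identity near $0$ and near infinity. Replace $A_0$ by $A_0\circ\lambda^{-1}F$.
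\end{proof}

In (2), if $X=\lambda X$, then $\Psi(X)$ is $F$-invariant. It coincides with $X$ outside a small ball and with $\tilde h_1(X)$ near $0$.

We now define the bifurcation that we will use. Put $\kappa=\log20$. Fix a compactly supported smooth function $\xi$ on $\RR$ which is positive on $(0,1)$, equals $\kappa t$ near $0$, and equals $\kappa(1-t)$ near $1$. Let $\phi$ be the time-one map of $\xi\,\partial_t$. Fix a compactly supported smooth function $\chi$ equal to $1$ on $\{|u'|\leq1\}$, and let $X^s$ be the flow of $\xi(u_1)\chi(u')\,\partial_{u_1}$.

Let $A(t)$ be the path associated with the flexible point $x$. At each of the $n$ indices given by (F4), precompose $A_i(2)$ with the conjugate of $X^{1/n}$ by the corresponding homothety. This is a modification of $A(2)$ of size $O(\ve)$, with return map $L_2\circ X^1$. Apply Lemma~\ref{l.modif}(1) on $[1,2]$, and insert this modification in the region where $\tau=2$. We call the result the \emph{standard modification} of $A(1)$. It has size $O(\ve)$, and its return map $F$ has three properties.
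\begin{itemize}
\item[(S1)] $F(P)=P$, and all the orbits in $\partial P$ converge to $0$.
\item[(S2)] The points with bounded backward orbit form a segment $I$ of the $u_1$-axis.
\item[(S3)] For some $\rho>0$, in the coordinates $u/\rho$, we have $F(u)=(\phi(u_1),\beta u')$ on $\{|u_1|\leq2,\ |u'|\leq1\}$.
\end{itemize}
To see (S2), note that the ball $\{\tau=2\}$ is forward invariant. Outside it $|F(u)|<|u|$, and inside it $F$ multiplies $u'$ by $\beta$.

\section{Ejection}\label{s.eject}

Let $x$ and $K$ be given by Proposition~\ref{p.flex}. We first reduce the dynamics along a homoclinic loop of $x$ to two maps of $\RR^k$. Then we push the class into a half-space. The two ejections both start from this position.

\subsection{Boxes}

\begin{defi}
A \emph{box} for $g$ is a product $\BB\times U\subset\RR^k\times\RR^{d-k}$ of closed ellipsoids in a chart, together with disjoint ellipsoids $U_0,U_1\subset\inte U$ and integers $n_0,n_1$, such that:
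\begin{itemize}
\item $n_j$ is the first return time to the box of every point of $\BB\times U_j$;
\item on neighborhoods of $\BB\times U_0$ and $\BB\times U_1$, respectively,
\[
g^{n_0}(u,v)=(F(u),B_0v),\qquad g^{n_1}(u,v)=(G(u),B_1v);
\]
\item $B_0$ is linear, $B_1$ is affine, and $B_j(U_j)=U$;
\item $F$ and $G$ are smooth embeddings of $\BB$ into $\inte\BB$ with disjoint images.
\end{itemize}
We call these two maps \emph{branch $0$} and \emph{branch $1$}, and we put $v_0=B_1^{-1}(0)$.
\end{defi}

In our boxes, each step of branch $0$ will be a product map in charts along $\cO(x)$. At the centers of these charts, the coordinate vectors are orthonormal bases of $E^{cs}$ and $E^{cu}$. We use two operations.

\emph{Realizing a modification.} Suppose that the horizontal parts of the steps of branch $0$ equal a linear cocycle $A$ near $0$. Given a modification $\Phi$ of $A$ with small support, add $\chi_i(v)(\Phi_i(u)-A_iu)$ to the horizontal part of the $i$-th step. Here $\chi_i$ is a bump function equal to $1$ near the $i$-th image of $U_0$. Once the $\chi_i$ are fixed, rescaling makes $\sup|\Phi_i-A_i|$ arbitrarily small. So a modification of size $O(\ve)$ gives a perturbation which is $O(\ve)$-small in the $C^1$ topology and arbitrarily $C^0$-small. It is supported arbitrarily close to
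\begin{equation}\label{e.support}
\bigcup_{0\leq i<n_0}g^i(\{0\}\times U_0).
\end{equation}
The box remains a box, and only $F$ changes.

\emph{Shrinking.} We can replace $U$ by $B_0^{-n}U$ and $G$ by $G\circ F^n$. If $\sup|F(u)|/|u|<1$, we can also replace $\BB$ by a small round ball whose boundary misses the $F$-orbit of $G(0)$. In this case we take $n$ large and replace $G$ by $F^j\circ G\circ F^n$, where $F^j(G(0))$ is the first point of that orbit in the small ball.

\begin{lemm}\label{l.box}
There are arbitrarily small perturbations $f_0$ of $f$, having the same derivative along $\cO(x)$, with a box centered at $x$ and a channel $N\Subset\inte\BB\setminus\{0\}$ such that:
\begin{itemize}
\item $\BB$ is a round ball, branch $0$ is linear, $n_0=\pi$, and $\pi$ divides $n_1$;
\item both branches stay $\ve$-close to $K$, and begin by $\ve$-shadowing a full period of $x$;
\item $\overline N\times U$ is disjoint from $C(x,f_0)$;
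\item $N\times\{0\}$ and $N\times\{v_0\}$ lie in the same component of $W^s(x)\setminus C(x,f_0)$.
\end{itemize}
\end{lemm}

\begin{proof}
We first extract a robust property from accessibility. Let $V=W^s(x)\setminus\Gamma$ be a channel and $N'\Subset V$ a smaller channel. Take a large disc $\Delta\subset W^s(x)$ containing $\overline{N'}$. Take a tubular neighborhood of $\Delta$ so thin that its part above $\overline{N'}$ misses $\Gamma$. Let $\zeta\neq x$ be a point of $K\cap W^s(x)\cap W^u(x)$.

By the inclination lemma, there are $m_0$ and a neighborhood $\cU$ of $f$ with the following property. For $g\in\cU$ and $m_0\leq m\leq\infty$, the manifold $W^s(x_g)$ contains a graph over $\Delta$ which is uniformly close to $\Delta$. This graph passes through $g^{-m\pi}(\zeta_g)$, or through $x_g$ if $m=\infty$. Let $N_m$ be its part above $N'$.

The sets $N_m$ are connected, and by $(*)$ they miss $C(x_g,g)$. Since $N'$ contains a point and its image, $g^\pi(N_{m+1})$ meets $N_m$, and $g^\pi(N_\infty)$ meets $N_\infty$. For $g=f$, a path in $V$ joins $N_{m_0}$ to $N_\infty$. Such a path persists outside the class if $\cU$ is small. So the component of $W^s(x_g)\setminus C(x_g,g)$ containing $N_\infty$ is $g^\pi$-invariant and, by induction, contains every $N_m$.

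We now choose $f_0\in\cU$. First make $f$ linear in charts near $\cO(x)$. The stable space at $f^{-m\pi}(\zeta)$ tends to the horizontal space, and the unstable space at $f^{m\pi}(\zeta)$ tends to the vertical space. So, for $m$ large, small perturbations near the two ends of this orbit segment turn the transition into an affine product map. A small product neighborhood of $x$ adapted to the linear map, whose boundary misses the orbit of $\zeta$, is then a box satisfying the first two items.

Define $N$ by $N\times\{0\}=f_0^{j\pi}(N_\infty)$, with $j$ large, and shrink $U$. The third item holds by compactness. For the fourth, $(0,v_0)=f_0^{-m\pi}(\zeta)$ with $m$ as large as we wish, and then $N\times\{v_0\}$ meets $f_0^{j\pi}(N_{m+j})$.
\end{proof}

\subsection{Pushing the class into a half-space}

The position obtained in the next lemma resembles the cuspidal points of \cite{BCGP}. We put $P^*=(P\cap\BB)\setminus\{0\}$.

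\begin{lemm}\label{l.cusp}
There is an $O(\ve)$-perturbation $f_1$ of $f$ with a box centered at $x$, in which branch $0$ has the linear cocycle $A(1)$ as its horizontal part, such that the class $C_1=C(x,f_1)$ satisfies:
\begin{itemize}
\item[(i)] $P^*\times U$ is disjoint from $C_1$;
\item[(ii)] $P^*\times\{0\}$ and $G(P^*)\times\{0\}$ lie in the same component of $W^s(x)\setminus C_1$.
\end{itemize}
\end{lemm}

\begin{proof}
Start with $f_0$. Let $\gamma\subset W^s(x)\setminus C(x,f_0)$ be a path from $N\times\{0\}$ to $N\times\{v_0\}$. The iterates of $\gamma$ do not meet the set \eqref{e.support}, since homoclinic points belong to the class. So if we realize a modification with small support, for which $0$ still attracts $\BB$, then $\gamma$ remains in $W^s(x)$. By $(*)$, the new class misses $\gamma$ and $\overline N\times U$.

Apply Lemma~\ref{l.modif}(1) on $[0,1]$, with small support. By (F1), the new return map is conjugate to $\lambda\,\Id$ by a diffeomorphism equal to the identity near $0$, and $N$ is still a channel. Next apply Lemma~\ref{l.modif}(2) to the isotopy of Lemma~\ref{l.straight}. Let $f_1$ be the resulting diffeomorphism and $F$ its return map.

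The set $\widehat N=\bigcup_{j\geq0}F^j(N)$ is connected and contains all the points of $P^*$ close to $0$. Iterating branch $0$ backward shows that $\widehat N\times U$ misses $C_1$. Thus the union of $\widehat N\times\{0\}$, $\gamma$ and $\widehat N\times\{v_0\}$ lies in one component of $W^s(x)\setminus C_1$. This component is $f_1^\pi$-invariant, so it contains $F^jG(\widehat N)\times\{0\}$ for every $j\geq0$. It remains to shrink the box.
\end{proof}

\subsection{Ejecting periodic orbits}

Let $\Sigma$ be the closure of $\BB\setminus\lambda\BB$. In this subsection and the next, we consider a closed set $S=\lambda S$ and an isotopy $(h_s)$ of $T$ such that
\begin{equation}\label{e.S}
h_s([S])\supset[P]\ \text{ for all } s,\qquad h_1([S])=[P].
\end{equation}
We modify $f_1$ by Lemma~\ref{l.modif}(2), with very small support. Then we insert the standard modification in a ball where $\Psi(S)$ coincides with $P$. Let $F$ be the resulting return map.

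By \eqref{e.S}, the map $\Psi$ sends the complement of $S$ into the complement of $P$. Together with (S1), this shows that the set $\widetilde S=\Psi(S)\cup\{0\}$ satisfies
\begin{equation}\label{e.tildeS}
F(\widetilde S)=\widetilde S,\qquad \widetilde S\supset P,\qquad \widetilde S=S\text{ near }\Sigma,\qquad \widetilde S=P\text{ near }0 .
\end{equation}
For small $\eta>0$ we put
\[
Q_\eta=\bigl((P\cap\BB)\cup\{|u_1|\leq\eta,\ |u'|\leq\rho\}\bigr)\times U .
\]

\begin{lemm}\label{l.back}
Let $(u,v)\in Q_\eta$. If $u\in I$, its preimage by branch $0$ lies in $\inte Q_\eta$. Otherwise, its backward orbit by branch $0$ meets $\Sigma\times U$ at distance $o(1)$ from $(S\cap\Sigma)\times U$, uniformly as $\eta\to0$.
\end{lemm}

\begin{proof}
The first assertion holds because $0$ is repelling in $I$ and $U_0\subset\inte U$. If $u\notin I$, its backward orbit is unbounded by (S2), so it meets $\Sigma$. For $u\in P$ it does so in $S$, by \eqref{e.tildeS}.

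Suppose now that $-\eta\leq u_1<0$ and $0<|u'|\leq\rho$. By (S3), some backward iterate of $u$ is $\eta$-close to the compact set $\{u_1=0,\ \beta\rho\leq|u'|\leq\rho\}$. The points of this set reach $S\cap\Sigma$ in bounded time, and we conclude by continuity.
\end{proof}

\begin{prop}\label{p.trivial}
There is an $O(\ve)$-perturbation of $f$ with two hyperbolic trivial classes, of $s$-indices $k-1$ and $k$, at Hausdorff distance $O(\ve)$ from $C(p,f)$.
\end{prop}

\begin{proof}
Take $S=P$ and $h_s=\Id$. By (S3), the points $x=(0,0)$ and $x^+=(\rho e_1,0)$ are hyperbolic periodic points of $s$-indices $k-1$ and $k$. Let $C'$ be the class of one of them. By Lemma~\ref{l.cusp}(i) and $(*)$, if the support of the modification is small, then $C'$ misses a neighborhood of $(P\cap\Sigma)\times U$.

By Lemma~\ref{l.back}, for $\eta$ small, every point of $C'\cap Q_\eta$ lies in $I\times U$ and has a negative iterate in $\inte Q_\eta$. By Lemma~\ref{l.trap}, every orbit of $C'$ visits $I\times U$ at arbitrarily large positive times. Following it backward from these visits, we see that it lies in the orbit of $I\times\{0\}$. For an increasing diffeomorphism of an interval, a hyperbolic fixed point is a class by itself. Since the dynamics on $C'$ is chain transitive, $C'$ is a single orbit.
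\end{proof}

\subsection{Ejecting a horseshoe}

We now let $S$ reach the homoclinic point $z=G(0)$, in order to eject its orbit together with $x^+$. The difficulty is that $G$ copies to a neighborhood of $z$ everything that we do near $0$. The inclusion $\widetilde S\supset P$ solves this problem: it holds at all scales, so the shape of $S$ near $z$ can be chosen before the perturbation.

\begin{prop}\label{p.horse}
There is an $O(\ve)$-perturbation $g$ of $f$ with a box $J\times U$ centered at $x^+=(\rho e_1,0)$, such that every orbit of $C(x^+,g)$ is a concatenation of the two branches of this box.
\end{prop}

\begin{proof}
\emph{Step 1: the set $S$.} Identify the orbit space of $W^s(x,f_1)\setminus\{x\}$ with $T$. Let $Z\subset T$ be the trace of $C_1$. It is compact, contains $[z]$, and misses $[P]$. Let $P^+$ be the union of $[P]$ and a thin exterior collar, disjoint from $Z$. Take a small smooth $k$-disc $\Delta\subset G(P\cap\BB)$ which coincides with $G(P\cap\BB)$ near $z$. Then $[\Delta]$ misses $P^+$, and by Lemma~\ref{l.cusp}(i) it meets $Z$ only at $[z]$.

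By Lemma~\ref{l.cusp}(ii), an embedded arc in $T\setminus Z$ joins $\partial P^+$ to $\partial[\Delta]$ and meets $P^+\cup[\Delta]$ only at its ends. Let $[S]$ be the union of $P^+$, $[\Delta]$ and a thin tube around this arc, with the corners smoothed. This is a boundary connected sum of $P^+$ with a disc. So $[S]$ is again the union of $[P]$ and an exterior collar, and shrinking this collar gives an isotopy satisfying \eqref{e.S}.

After shrinking $U$, we have
\begin{equation}\label{e.entry}
S\cap G(\BB)=G(P\cap\BB),\qquad C_1\cap\bigl((S\cap\Sigma)\times U\bigr)\subset\{z\}\times U .
\end{equation}
Indeed, near $z$ the inclusion follows from Lemma~\ref{l.cusp}(i) by applying branch $1$. Away from $z$ it follows from $[S]\cap Z=\{[z]\}$ by compactness.

We modify $F$ as in the previous subsection. We also replace $G$ by a map $G_c$ which equals $G$ near $\partial\BB$ and satisfies
\[
G_c(u)=G(u-ce_1)\quad\text{on }\tfrac34\BB .
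\]
The number $c\in(0,\rho)$ will be chosen in Step~3. This last change is realized with bump functions near $\BB\times U_1$. It is arbitrarily $C^1$-small, since $\rho$ is arbitrarily small. Let $g$ be the resulting diffeomorphism and $C'=C(x^+,g)$.

\emph{Step 2: the orbits of $C'$ use branch $1$ only where $u_1\geq c$.} By \eqref{e.entry} and $(*)$, the points of $C'$ close to $(S\cap\Sigma)\times U$ lie in $G(\frac12\BB)\times U$. Consider a point of $C'\cap Q_\eta$ with $u\notin I$. By Lemma~\ref{l.back} and \eqref{e.entry}, its backward orbit by branch $0$ reaches a point $(G(w),v)$ with $w\in\frac12\BB$ and $w_1\geq-o(1)$. The preimage of this point by branch $1$ has horizontal coordinate $w+ce_1$. For $\eta$ small it lies in $\inte Q_\eta$.

Thus Lemma~\ref{l.trap} applies to $Q_\eta$. Follow an orbit of $C'$ backward from arbitrarily late visits to $Q_\eta$. We see that it is a concatenation of branches, and that it uses branch $1$ only at points with $u_1\geq c-o(1)$. Now let $\eta\to0$.

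\emph{Step 3: the box.} From now on we take $\rho$ as the unit of horizontal length. Put $c=1-\delta$. Let $J$ be the ellipsoid centered at $e_1$ with semi-axis $\delta/2$ in the direction $u_1$ and semi-axes $r$ in the other directions. For $r$ and $\delta$ small, $F$ is an affine diagonal contraction on $J$, and $F(J)\subset\inte J$. We claim that $r$, $\delta$ and an integer $n_*$ can be chosen so that
\begin{equation}\label{e.jump}
F^jG_c(J)\subset\{u_1<c\}\ \text{ for }0\leq j<n_*,\qquad F^{n_*}G_c(J)\subset\inte J .
\end{equation}

Since $z\in\partial\widetilde S$, there is $j_0$ such that $F^{j_0}(z)\in\{u_1=0,\ |u'|<1\}$. By \eqref{e.tildeS} and \eqref{e.entry}, near $0$ the map $F^{j_0}G$ sends $P$ into $P$ and $\partial P$ into $\partial P$. So its first coordinate at $w$ is $w_1(b+o(1))$ as $w\to0$, for some $b>0$. For $u\in J$, the point $w=u-ce_1$ has $w_1\in[\delta/2,3\delta/2]$. Fix $r$ small. Then, for all small $\delta$,
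\[
F^{j_0}G_c(J)\subset\{b\delta/3\leq u_1\leq2b\delta,\ |u'|\leq1\}.
\]
For $j\leq j_0$, the point $F^jG(0,w')$ lies on $\partial\widetilde S$, hence in $\{u_1\leq0\}$. So on $F^jG_c(J)$ the coordinate $u_1$ is at most a constant times $\delta$, which is less than $c$.

For the later iterates we use (S3). There is an increasing coordinate $s\colon(0,1)\to(0,\infty)$ with $s\circ\phi=20\,s$, such that $s(t)=t$ near $0$ and $s(t)=a/(1-t)$ near $1$, for some $a>0$. Take $n$ large and define $\delta$ by $20^nb\delta=9a/\delta$. On $F^{j_0+n}G_c(J)$ we have
\[
3a/\delta\leq s(u_1)\leq18a/\delta,\qquad |u'|\leq\beta^n .
\]
Thus $|u_1-1|\leq\delta/3$ there, and this set lies in $\inte J$. On $F^jG_c(J)$ for $j_0\leq j<j_0+n$, we have $s(u_1)\leq\frac{18}{20}\,a/\delta<s(c)$. This proves \eqref{e.jump} with $n_*=j_0+n$.

By \eqref{e.jump}, $J\times U$ is a box whose branches have horizontal parts $F$ and $F^{n_*}G_c$. By Step~2, every point of $C'\cap(J\times U)$ follows one of these two branches and arrives in the interior of $J\times U$. A second application of Lemma~\ref{l.trap} finishes the proof.
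\end{proof}

\section{Self-reproduction and proof of Theorem~\ref{t.main}}\label{s.viral}

We call a periodic point \emph{robustly good} if its continuation is good for all $C^1$-nearby diffeomorphisms. We show that this property is viral in the sense of \cite{B,BCDG}.

\subsection{A robustly good point in the ejected horseshoe}

\begin{prop}\label{p.viral}
There is an $O(\ve)$-perturbation of $f$ with a robustly good point $p'$, such that every non-empty compact invariant subset of $C(p')$ is at Hausdorff distance $O(\ve)$ from $C(p,f)$.
\end{prop}

\begin{proof}
Start with the diffeomorphism $g$ and the box $J\times U$ of Proposition~\ref{p.horse}. We now use the letters $F$, $G$, $U_j$, $n_j$ for the data of this box. We translate the charts so that $x^+$ is the origin.

\emph{Step 1: what survives $C^0$-small perturbations.} Enlarge $U_0,U_1$ slightly to ellipsoids $\widehat U_0,\widehat U_1$. For a diffeomorphism $g'$, let $\Theta_j$ be the restriction of $(g')^{n_j}$ to $J\times\widehat U_j$. Let $\Gamma'$ be the compact invariant set formed by the orbits which are concatenations of $\Theta_0$ and $\Theta_1$. If $g'$ is $C^0$-close enough to $g$, then:
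\begin{itemize}
\item the intermediate iterates of $J\times\widehat U_j$ miss $J\times U$;
\item the maps $\Theta_j$ have disjoint images in $\inte J\times\RR^{d-k}$, and $\Theta_j(J\times\partial\widehat U_j)$ misses $J\times U$;
\item by $(*)$, every class meeting a fixed neighborhood $O'$ of $C(x^+,g)$ lies in $\Gamma'$, and meets the box only in its interior.
\end{itemize}
All the perturbations below are $C^0$-small enough for this. The orbits of $\Gamma'$ closely follow concatenations of the branches of Lemma~\ref{l.box}. So each of them is at Hausdorff distance $O(\ve)$ from $C(p,f)$.

\emph{Step 2: the point $p'$.} The cocycle of $x^+$ is obtained from $A(2)$ by inserting the derivatives of $X^{1/n}$ at $e_1$. Its return is $\diag(1/20,\beta,\dots,\beta)$. We join it to $A(1)$ as follows: multiply by a scalar slightly less than $1$, deform the inserted factors to $\Id$, follow $A(t)$ from $t=2$ to $t=1$, and remove the scalar. Along this path the returns have norm less than $1$. By Lemma~\ref{l.modif}(1), after an $O(\ve)$-perturbation we have $F=\lambda\,\Id$ near $0$, and $0$ still attracts $J$.

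For $n$ large, the map $F^n\circ G$ has derivative of norm less than $1$ on $J$. The corresponding itinerary gives a hyperbolic periodic point $p'=(u_*,v_*)$ of $s$-index $k$, with
\[
u_*\neq0,\qquad v_*\in U_1,\qquad W^s(p')\supset J\times\{v_*\},\qquad W^u(p')\supset\{u_*\}\times U .
\]
It is homoclinically related with $x^+$. By $(*)$ we may assume that $p'\in O'$.

\emph{Step 3: non-real eigenvalues.} In a basic set containing $p'$ and $x^+$, consider periodic orbits which make the same homoclinic excursion twice, separated by two long stays of different lengths near $\cO(x^+)$. Their stable returns have positive determinant. By Lemma~\ref{l.slot} and Franks' lemma, an arbitrarily small perturbation near such an orbit turns its stable return into a positive multiple of any given matrix of $GL^+(k,\RR)$.

We thus obtain points $p_1,\dots,p_{k-1}$ homoclinically related with $p'$, such that the eigenvalues number $j$ and $j+1$ of $p_j$ are non-real conjugates, with modulus different from all the others. This robustly excludes a dominated splitting of $E^{cs}$ over $C(p')$. The perturbations are supported away from the set \eqref{e.support} and from the local invariant manifolds of $\cO(p')$ and $\cO(x^+)$ used above.

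\emph{Step 4: a cycle.} Apply Lemma~\ref{l.modif}(2) at $x^+$ to a path of rotations, chosen so that the forward orbit of $u_*$ ends up in $\partial P$. Then insert the standard modification. The origin becomes a saddle $q$ of $s$-index $k-1$, and
\[
(u_*,0)\in W^u(p')\cap W^s(q),\qquad (0,v_*)\in W^u(q)\cap W^s(p').
\]
Indeed, the support is arbitrarily close to the set \eqref{e.support}. So it misses the backward orbit of $\{u_*\}\times U$ and the forward orbit of $J\times\{v_*\}$. It also misses the closures of chosen transverse heteroclinic orbits between $p'$ and the $p_j$.

We have a heterodimensional cycle between saddles whose indices differ by one, and one of them has a non-trivial homoclinic class. By \cite[Theorem~1]{BDK}, after an arbitrarily small perturbation, $p'$ and $q$ lie robustly in the same class. This class is close to $C(p,f)$, so it inherits the dominated splitting. Thus (G1) holds robustly at $p'$.

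\emph{Step 5: property (G2).} Let $g'$ be $C^1$-close to the diffeomorphism just obtained. Fix a strictly invariant cone field $\cC$ for $f$ around $E^{cu}$, defined near $C(p,f)$. Since $\ve$ is small, it is also invariant for $g'$. In the box it contains the vertical directions and no horizontal direction.

Call \emph{horizontal disc} a $C^1$ graph over $J$ contained in $J\times U$, whose tangent spaces meet $\cC$ only at $0$. If $D$ is a horizontal disc, then $\Theta_j^{-1}(D)$ is transverse to the vertical directions. By Step~1 it misses $J\times\partial\widehat U_j$, and its image misses $\partial D$. So its projection to $J$ is a proper local homeomorphism, and $\Theta_j^{-1}(D)$ is a finite disjoint union of horizontal discs. By induction, for $n\geq1$ the points of $D$ having $n$ successive preimages by the branches form a finite disjoint union of discs in $\inte D$. Hence the set $Z_D$ of points of $D$ having infinitely many successive preimages has a connected complement in $D$, which contains $\partial D$.

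The manifold $W^s(p')$ contains a horizontal disc close to $J\times\{v_*\}$, whose forward orbit follows the branches. Let $K'\ni p'$ be a basic set, and let $x'\neq p'$ be a periodic point of $K'$ close to $p'$. Then $W^s(x')$ contains a nearby horizontal disc $D$, which the return map of $x'$ sends into $\inte D$. The iterates of $D$ shadow those of the disc of $p'$ until they are very small. Afterwards they shadow the orbit of $x'$, which lies in $C(p')$. So they also follow the branches, and $D\cap\Gamma'=Z_D$.

Therefore $W^s(x')\setminus\Gamma'$ is an increasing union of connected sets and contains $\partial D$. If the return map preserves the orientation, this set is a channel, as at the end of the proof of Proposition~\ref{p.good}. This proves (G2).
\end{proof}

\begin{rema}\label{r.examples}
Steps 2 to 5 also produce examples for all $2\leq k<d$. Start with an affine horseshoe which is an isolated class and whose horizontal parts have derivative $\lambda\,\Id$. Use the path $\diag(t,\lambda,\dots,\lambda)$, $t\in[\lambda,1]$, and insert $X^1$ in one step. The modifications are no longer $C^1$-small. However, a strong vertical expansion preserves partial hyperbolicity, and a small $\lambda$ preserves volume hyperbolicity. By Step~5, the point $p'$ is robustly exposed in $\Gamma'$.
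\end{rema}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Fix a countable basis of open sets for the Hausdorff topology. For each $\cN$ in this basis and each integer $j$, consider the following two conditions on a diffeomorphism:
\begin{itemize}
\item it has a hyperbolic trivial class of $s$-index $j$ which belongs to $\cN$;
\item it has a robustly good point $p'$ such that all non-empty compact invariant subsets of $C(p')$ belong to $\cN$.
\end{itemize}
By $(*)$, these conditions define open sets. Let $\cR$ be $\cR_0$ minus the boundaries of these countably many open sets. It is residual.

Let $f\in\cR$ and let $p$ be a good point. By Proposition~\ref{p.good}, this includes the points considered in the theorem. Let $\cN\ni C(p)$ be in the basis. By Propositions~\ref{p.trivial} and~\ref{p.viral}, $f$ is a limit of diffeomorphisms satisfying the first condition for $j=k-1$ and $j=k$, and of diffeomorphisms satisfying the second. So $f$ itself satisfies these conditions. This gives the trivial classes.

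If $\cN$ is small, it does not contain the finite set $\cO(p)$, and hence $C(p')\neq C(p)$. Thus every filtrating neighborhood of the class of a good point contains two disjoint filtrating neighborhoods of classes of good points. Start from a filtrating neighborhood of $C(p')$ all of whose non-empty compact invariant subsets belong to $\cN$. Repeating the splitting gives a binary tree of filtrating sets.

The intersection along any infinite path of this tree contains a non-empty compact invariant set. It therefore contains a chain recurrent point, together with its whole class. Different paths give different classes, and all of them belong to $\cN$. Only countably many contain a periodic point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.iso}]
We may assume $k\geq2$. Generically, $C$ is a volume hyperbolic homoclinic class \cite{BC,BDP}, so $\ell\geq2$. By \cite[Section~1.2.2]{BB}, it is generically a Hausdorff limit of periodic orbits whose Lyapunov exponents along $E_1$ are asymptotically equal. These orbits eventually lie in $C$, since $C$ is isolated. They have $s$-index at least $k$, since $E_1$ is volume contracted. By (W), the class $C$ contains a periodic point of $s$-index exactly $k$. If one of the two conclusions failed, Theorem~\ref{t.main} with $\Gamma=C$ would show that $C$ is not isolated.
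\end{proof}

\section{An isolated class in a Markov partition}\label{s.example}

In this section we prove Theorem~\ref{t.example}. The example is a skew product of H\'enon-like maps over a horseshoe. One chain relation comes from a blender, as in \cite{BD1}. The other comes from area contraction in a region bounded by stable and unstable curves, an argument familiar from the study of H\'enon attractors \cite{BeV}.

\subsection{Construction}

Let $\DD$ be a smooth convex disc with $[-8,8]\times[-1,1]\subset\DD\subset[-9,9]\times[-1,1]$. Let $a_1,\dots,a_m$ be the multiples of $1/200$ in $[-1,1]$. Put
\[
I_\pm=\{|x\mp3|\leq0.06\},\qquad I_0=[-\tfrac12,\tfrac12],\qquad I_i=\{|x-a_i|\leq0.06\}\ \ (i\geq1).
\]
Choose smooth functions $h_0,\dots,h_m\colon\RR\to[-7,7]$ such that:
\begin{itemize}
\item $h_i(x)=100(x\mp3)$ on $I_\pm$, and $h_i(x)=\pm7$ for $\pm x\geq4$;
\item $h_i(x)=-100(x-a_i)$ on $I_i$ for $i\geq1$, and $h_0=0$ near $0$;
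\item $|h_i|\geq6$ outside $I_-\cup I_i\cup I_+$.
\end{itemize}
Take distinct numbers $c_i\in(-\frac12,\frac12)$ with $c_0=0$, and then a small $b>0$. Take very short disjoint intervals $T_0<\dots<T_m$ in $(0,1)$, and affine bijections $\tau_i\colon T_i\to[0,1]$ whose slopes have sign $(-1)^i$. Near $\DD\times T_i$ define
\[
f(x,y,t)=\bigl(h_i(x)-(-1)^iby,\ c_i+bx,\ \tau_i(t)\bigr).
\]
These maps preserve the orientation. Their horizontal parts embed $\DD$ into $\inte\DD$ with disjoint images, and multiply areas by $b^2$.

Let $\DD'$ be a slightly larger disc. Put $A=\DD\times[-1,2]$ and $E=\DD'\times([-2,0]\cup[1,3])$. As for Smale's horseshoe, we connect consecutive images by disjoint tubes. This extends $f$ to an embedding of $\DD'\times[-2,3]$ into $\inte A$ which sends all points with $t\notin\bigcup T_i$ into $\inte E$. We place this picture in a chart of $M$, and extend $f$ to a diffeomorphism by the disc theorem.

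Then $A$ is an attracting region, $M\setminus\inte E$ is a repelling region, and their intersection is ${\bf R}=\DD\times[0,1]$. Since the $T_i$ are short, the vertical cone fields are invariant and expanded. So ${\bf R}$ is a partially hyperbolic filtrating Markov partition of saddle type \cite[Definition~2.5]{BS2}, and its maximal invariant set is volume hyperbolic.

The fixed point $p$ with $(x,y)=(0,0)$ and $t\in T_0$ has stable eigenvalues $\pm b\sqrt{-1}$. Choose $i\geq1$ with $a_i=0$. The $i$-th horizontal map sends $(0,0)$ to $(0,c_i)$. For $b$ small, this point converges to $(0,0)$ under the horizontal map of index $0$. So $p$ has a transverse homoclinic orbit. All these properties are $C^1$-robust.

\subsection{The chain recurrence classes}

Let $g$ be $C^1$-close to $f$. We enlarge the $T_i$ slightly, without changing notation. As long as orbits remain in ${\bf R}$, each of the regions $\{\pm x\geq5\}$ is strictly forward invariant and horizontally contracted. So each contains exactly one class, which is a horseshoe. Every other chain recurrent orbit of ${\bf R}$ stays in $\{|x|\leq5\}$. We must show that these orbits form a single class.

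Consider the \emph{regular pieces} $I_\pm\times[-1,1]\times T_i$ for $i\geq0$, and $I_i\times[-1,1]\times T_i$ for $i\geq1$. On each of them $f$ is affine and hyperbolic, and the image crosses $[-5,5]\times[-1,1]\times[0,1]$ in the directions $x$ and $t$. So the orbits of $g$ which stay in the regular pieces form a transitive horseshoe $K$ of $s$-index $1$, containing fixed points. Its local unstable manifolds are graphs $y=\gamma(x,t)$ over $[-5,5]\times[0,1]$.

Every remaining chain recurrent orbit in $\{|x|\leq5\}$ contains a point $z\in I_0\times[-1,1]\times T_0$. It therefore suffices to prove the following two lemmas for such a point $z$. They apply in particular to $z=p_g$.

\begin{lemm}
Arbitrarily fine pseudo-orbits lead from $z$ to $K$.
\end{lemm}

\begin{proof}
Consider the curves in ${\bf R}\cap\{|x|\leq1\}$ which are graphs over $t\in[0,1]$ of slope at most $10^{-4}$. On such a curve, $|x-a_i|<1/300$ for some $i\geq1$. So its part over $T_i$ lies in a regular piece, and the image of this part contains a curve of the same kind. By induction, every such curve meets $W^s(K)$. The local strong unstable manifold of $z$ is one of these curves, and $z$ is chain recurrent.
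\end{proof}

\begin{lemm}
Arbitrarily fine pseudo-orbits lead from $K$ to $z$.
\end{lemm}

\begin{proof}
Otherwise there is an attracting region $A'$ which contains $K$ and is disjoint from the class of $z$. Put $z'=g(z)$, and let $D_n$ be the center-stable disc through $g^n(z')$ \cite[Lemma~2.15]{BS2}. These discs are almost horizontal graphs over $\DD$. The map $g$ sends $D_n$ into $D_{n+1}$ and uniformly contracts their areas.

A disc of fixed radius around $g^n(z')$ in $D_n$ misses $A'$. For $n$ large it cannot be contained in $g^n(D_0)$, whose area tends to $0$. So there is a path in $D_0$ from $z'$ to $\partial D_0$ whose first $n$ iterates miss $A'$. A Hausdorff limit of these paths is a continuum $\sigma\subset D_0$ joining $z'$ to $\partial D_0$, none of whose points ever enters $\inte A'$. In particular, $\sigma$ misses $W^s(K)$ and $W^u(K)$.

We first show that $\sigma\subset\{|x|\leq4\}$. Let $Y\subset D_0$ be the closed set of points whose forward orbit stays in $\{x\leq-2.95\}$. Such an orbit never has $x=-2.95$, since the next value of $x$ would be close to $5$. Let $Y'\subset Y$ consist of the points whose orbit eventually enters the forward invariant region $\{x<-4\}$. Then $Y'$ is open in $D_0$. An orbit starting in $Y\setminus Y'$ has $x\in I_-$ forever, so $Y\setminus Y'\subset W^s(K)$. Hence $\sigma\cap Y'$ is open and closed in $\sigma$. It does not contain $z'$, so it is empty. Thus $x\geq-4$ on $\sigma$, and symmetrically $x\leq4$.

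It follows that $\sigma$ joins $z'$ to $\{y=\pm1\}$ inside $\{|x|\leq4\}$. Now take a local unstable manifold of $K$. The images of its parts over $I_+\times T_0$ and $I_-\times T_0$ contain graphs over $[-5,5]\times[0,1]$, which lie in $\{y>2b\}$ and $\{y<-2b\}$, respectively. Since $|y(z')|<b$, the continuum $\sigma$ meets one of these graphs. This contradicts $\sigma\cap W^u(K)=\emptyset$.
\end{proof}

This completes the proof of Theorem~\ref{t.example}.

\end{document}
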